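# Strongly irreducible subshifts of finite type without periodic points over amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Strongly irreducible subshifts of finite type over $\mathbb Z$ and $\mathbb Z^2$ always contain periodic configurations. We show that this does not extend to amenable residually finite groups. It fails, with four symbols, over the finitely presented metabelian group $B=\mathbb Z[1/2]^2\rtimes\mathbb Z$. We then show that strongly irreducible subshifts of finite type over $B\times\Gamma$ can reproduce the periodic behaviour of any subshift of finite type over a group $\Gamma$. As a consequence, the existence of a periodic configuration in a strongly irreducible subshift of finite type over $B\times\mathbb Z^2$ is undecidable. We do not settle the existence problem over $\mathbb Z^d$, but we prove that over $\mathbb Z^4$ the existence of an orbit of odd cardinality is undecidable.

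## 1. Introduction

When two people tile a floor starting from opposite walls, the trouble comes where they meet. Some sets of tiles are forgiving: whatever has been laid on each side, a narrow strip is enough to join the two parts. One may expect that such tiles can also be laid in a repeating pattern, like wallpaper.

Here the floor is a group, and we show that this expectation can be wrong. A set of tiles becomes a *subshift of finite type* (SFT), and a forgiving one is called *strongly irreducible*. A repeating pattern is a *periodic* configuration, that is, one with a finite orbit. These terms are defined in Section 2.

In 1966, Berger [1] constructed a nonempty SFT over $\mathbb Z^2$ with no periodic configuration. Strong irreducibility rules this out in low dimension. Over $\mathbb Z$ it implies that periodic configurations are dense, as shown by Bertrand [2]. The same holds for SFTs over $\mathbb Z^2$, see Lightwood [9]. In 2012, Ceccherini-Silberstein and Coornaert [3] extended the density statement to strongly irreducible SFTs over all residually finite groups, under the hypothesis that there is *at least one* periodic configuration.

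It remained to understand when this hypothesis is automatic. Hochman [8] constructed strongly irreducible subshifts over $\mathbb Z^2$ without periodic configurations. They are not of finite type, and he lists the case of SFTs over $\mathbb Z^3$ as open [8, Problem 7.5]. Poirier and Salo [10] removed the hypothesis under stronger gluing conditions, namely contractibility and the finite extension property. Their theorems cover many amenable groups, among which polycyclic groups, metabelian Baumslag–Solitar groups and the lamplighter group. This leads to the following question.

**Question.** Let $G$ be a finitely generated, amenable, residually finite group. Does every nonempty strongly irreducible SFT over $G$ contain a periodic configuration?

The answer is no. Let $B=\mathbb Z[1/2]^2\rtimes\mathbb Z$, where $\mathbb Z$ acts by doubling. This group is finitely presented, torsion-free, metabelian and linear.

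**Theorem 1.** *There is a nonempty strongly irreducible SFT over $B$, on four symbols, which has no periodic configuration.*

To our knowledge, this is the first such example over an amenable residually finite group. It is the simplest case of a general simulation result.

**Theorem 2.** *Let $G$ be a group containing a copy of $\mathbb Z[1/p]^2$ for some prime $p$. Let $Y$ be an SFT, possibly empty, over a group $\Gamma$. There is a nonempty strongly irreducible SFT $X_Y$ over $G\times\Gamma$ which has a periodic configuration if and only if $Y$ has one.*

**Corollary 3.** *No algorithm decides whether a given strongly irreducible SFT over $B\times\mathbb Z^2$ has a periodic configuration.*

**Corollary 4.** *No algorithm decides whether a given strongly irreducible SFT over $\mathbb Z^4$ has a finite orbit of odd cardinality.*

Both corollaries hold with a fixed gluing distance. Hochman's problem over $\mathbb Z^3$ is not solved here, and Section 6 explains why our method does not reach it.

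The ingredients are classical. The rule in Theorem 1 is that of Villain's fully frustrated square lattice [12], and its parity obstruction is that of Tseitin's formulas [11]. Restricting the order of an element by conjugating it to its square is a device found in Higman's work [7]. Theorem 2 uses the cup product of cochains [6], as in the gauge theories of Dijkgraaf and Witten [4]. What we add is their use to encode an arbitrary SFT in a way that constrains periodic configurations and leaves gluing free.

The paper is organised as follows. After the definitions in Section 2, we set up a small discrete calculus in Section 3. We prove Theorem 1 in Section 4, and adapt the method in Section 5 to obtain Theorem 2 and its corollaries. Section 6 discusses what remains open.

## 2. Basic definitions and notation

Let $G$ be a group and $\mathcal A$ a finite alphabet. An element of $\mathcal A^G$ is a **configuration**. The group acts on configurations by the **shift** $(g\cdot x)(h)=x(g^{-1}h)$. A configuration is **periodic** when its orbit is finite. It is then fixed by a normal subgroup of finite index.

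**Definition 2.1.** A set $X\subseteq\mathcal A^G$ is a **subshift of finite type** when there are a finite set $D\subseteq G$ and a set $\mathcal L\subseteq\mathcal A^D$ such that
$$X=\{x : \text{for all } g\in G,\ (x(gs))_{s\in D}\in\mathcal L\}.$$

**Definition 2.2.** Let $W\subseteq G$ be a finite set containing $1$. We say that $X$ is **strongly irreducible with window $W$** when the following holds. For all $x,\tilde x\in X$ and all $E,F\subseteq G$ with $EW\cap FW=\varnothing$, some configuration of $X$ agrees with $x$ on $E$ and with $\tilde x$ on $F$. We say that $X$ is **strongly irreducible** when this holds for some $W$.

**Definition 2.3.** An SFT $Y\subseteq\mathcal A^\Gamma$ is **given by pairs** when there is a finite set $\mathcal F$ of triples $(c,s,e)\in\mathcal A\times\Gamma\times\mathcal A$ such that $y\in Y$ if and only if
$$(y(\gamma),y(\gamma s))\neq(c,e)\qquad\text{for all }\gamma\in\Gamma\text{ and }(c,s,e)\in\mathcal F.$$

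For instance, the tilings by a set of Wang tiles form an SFT over $\mathbb Z^2$ given by pairs.

**Fact 2.4.** *Every SFT is in shift-commuting bijection with one given by pairs.*

Indeed, we may assume that $1\in D$. We take $\mathcal L$ as the new alphabet, and forbid $(c,s,e)$ whenever $s\in D$ and $c(s)\neq e(1)$.

We now describe our main group. We view $B$ as the group of maps $z\mapsto 2^kz+b$ of $\mathbb Q^2$, with $k\in\mathbb Z$ and $b\in\mathbb Z[1/2]^2$. It is an ascending HNN extension of $\mathbb Z^2$:
$$B=\langle \alpha,\beta,\tau\mid \alpha\beta=\beta\alpha,\ \tau\alpha\tau^{-1}=\alpha^2,\ \tau\beta\tau^{-1}=\beta^2\rangle .$$
It is metabelian, hence amenable. It embeds in $\mathrm{GL}_3(\mathbb Z[1/2])$, so reduction modulo odd integers shows that it is residually finite. The group $B\times\mathbb Z^2$ is also finitely presented, metabelian and residually finite.

The next fact is all we need to know about finite quotients.

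**Fact 2.5.** *Suppose that $G$ contains $\mathbb Z[1/p]^2$, and let $\alpha=(1,0)$ and $\beta=(0,1)$ in this subgroup. Every normal subgroup of finite index of $G$ contains $\alpha^m$ and $\beta^m$ for some $m\geq1$ prime to $p$.*

*Proof.* Let $A$ be the image of $\mathbb Z[1/p]^2$ in the quotient. Multiplication by $p$ is onto in the finite abelian group $A$, hence one-to-one. Therefore $m=|A|$ is prime to $p$. ∎

## 3. Forms and their means

### 3.1. Scheme of the proof

The subgroup generated by $\alpha$ and $\beta$ cuts the group into square grids. We label the edges of these grids by elements of the field $\mathbb F_p$.

The *first idea* is that, on an infinite grid, a labelling which sums to zero around each square is the gradient of a function. We can cut this function wherever we wish, and this gives strong irreducibility.

The *second idea* is that, on an $m\times m$ torus with $m$ prime to $p$, such a labelling has a mean which no gradient on the torus can change. Local rules can impose quadratic equations on these means, and quadratic equations can describe any SFT.

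Finally, Fact 2.5 ensures that every periodic configuration gives such a torus.

### 3.2. Forms on infinite grids

In this subsection $H$ is a group, and $\alpha,\beta\in H$ form a basis of a subgroup isomorphic to $\mathbb Z^2$. All functions go from $H$ to $\mathbb F_p$. We write
$$(Sf)(g)=f(g\alpha),\qquad (Tf)(g)=f(g\beta).$$
These operators commute with each other and with the shift.

**Definition 3.1.** A **form** is a pair of functions $u=(u',u'')$. For a function $f$ and forms $u,v$, we set
$$df=(Sf-f,\ Tf-f),\qquad \delta u=u'+Su''-Tu'-u'',$$
$$u\cup v=u'\cdot Sv''-u''\cdot Tv'.$$
A form $u$ is **closed** when $\delta u=0$.

Informally, $u'(g)$ labels the edge from $g$ to $g\alpha$, and $u''(g)$ the edge from $g$ to $g\beta$. The function $\delta u$ is the signed sum around a square. Note that $\delta(df)=0$. The constant forms $\xi=(1,0)$ and $\eta=(0,1)$ are closed, and $\xi\cup\eta=1$.

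**Lemma 3.2.**

1. *Every closed form is equal to $df$ for some function $f$.*
2. *Every function is equal to $\delta w$ for some form $w$.*

*Proof.* We work separately on each coset $g\langle\alpha,\beta\rangle$, identified with $\mathbb Z^2$ by $(i,j)\mapsto g\alpha^i\beta^j$.

1. Let $f(i,j)$ be the signed sum of the labels along a path from $(0,0)$ to $(i,j)$. It does not depend on the path, because the sum around each square is zero.

2. Given a function $F$, we take $w'=0$ and solve $w''(i+1,j)-w''(i,j)=F(i,j)$ in each row, starting from $w''(0,j)=0$. ∎

The next lemma says that adding gradients to two closed forms changes their product by a term which can be compensated locally.

**Lemma 3.3.** *Let $u,v$ be closed forms and $f,h$ be functions. Let $\tilde v=v+dh$, and define the form*
$$Q(u,f;v,h)=\bigl(f\tilde v'-u'\cdot Sh,\ \ f\tilde v''-u''\cdot Th\bigr).$$
*Then*
$$(u+df)\cup(v+dh)=u\cup v+\delta Q(u,f;v,h).$$

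*Proof.* Expanding the definitions gives
$$\delta(f\tilde v',\,f\tilde v'')=f\cdot\delta\tilde v+df\cup\tilde v,$$
$$\delta(u'\cdot Sh,\,u''\cdot Th)=\delta u\cdot STh-u\cup dh.$$
Since $u$ and $\tilde v$ are closed, $\delta Q=df\cup\tilde v+u\cup dh$. By bilinearity, this is $(u+df)\cup\tilde v-u\cup v$. ∎

### 3.3. Forms on tori

Here $H=\mathbb Z^2$ with its standard basis, and $m$ is prime to $p$. A function or form is **$m$-periodic** when it is invariant under $m\mathbb Z^2$. The **mean** of an $m$-periodic function $F$ is
$$\langle F\rangle=m^{-2}\sum_{0\le i,j<m}F(i,j)\ \in\mathbb F_p .$$

**Lemma 3.4.**

1. *If $w$ is an $m$-periodic form, then $\langle\delta w\rangle=0$.*
2. *If $u,v$ are closed $m$-periodic forms, then*
$$\langle u\cup v\rangle=\langle u'\rangle\langle v''\rangle-\langle u''\rangle\langle v'\rangle .$$

*Proof.* The first point holds because $S$ and $T$ preserve means.

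For the second, let $\bar u=\langle u'\rangle\xi+\langle u''\rangle\eta$ and $z=u-\bar u$. The form $z$ is closed, and both its components have mean zero. Let $r_j=\sum_{0\le i<m}z'(i,j)$. Summing $\delta z=0$ over one period of row $j$ gives $r_j=r_{j+1}$. Hence $mr_0=m^2\langle z'\rangle=0$, and all the $r_j$ vanish. In the same way, $z''$ sums to zero over one period of each column.

By Lemma 3.2 we have $z=df$, and the vanishing of these sums means that $f$ is $m$-periodic. Thus $u=\bar u+df$. Likewise $v=\bar v+dh$ with $h$ being $m$-periodic. By Lemma 3.3,
$$u\cup v=\bar u\cup\bar v+\delta Q(\bar u,f;\bar v,h).$$
The last term has mean zero by the first point, and $\bar u\cup\bar v$ is the constant given in the statement. ∎

## 4. A subshift with no periodic configuration

*Proof of Theorem 1.* We take $H=B$ and $p=2$, and we let
$$X=\{w:B\to\mathbb F_2^2 \ :\ \delta w=1\}.$$
This is an SFT on four symbols. It is nonempty by Lemma 3.2.

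- **It is strongly irreducible with window $W=\{1,\alpha,\beta\}$.** Let $w,\tilde w\in X$ and $EW\cap FW=\varnothing$. The form $\tilde w-w$ is closed, so it equals $df$ for some $f$. Let $f^*$ be equal to $f$ on $FW$ and to zero elsewhere. Then $w+df^*$ belongs to $X$. It agrees with $w$ on $E$ and with $\tilde w$ on $F$.

- **It has no periodic configuration.** By Fact 2.5, a periodic $w\in X$ would be fixed by $\alpha^m$ and $\beta^m$ for some odd $m$. Its restriction to $\langle\alpha,\beta\rangle$ would be $m$-periodic. Lemma 3.4 would then give $0=\langle\delta w\rangle=1$. ∎

## 5. Adaptation to arbitrary subshifts of finite type

In this section $G$ is any group, $\alpha,\beta\in G$ form a basis of a copy of $\mathbb Z^2$, and $p$ is a prime. The SFT $Y\subseteq\mathcal A^\Gamma$ is given by pairs, with forbidden set $\mathcal F$. We denote by $\Sigma$ the set consisting of $1$ and of the elements $s$ appearing in $\mathcal F$.

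We use the forms of Section 3 over $H=G\times\Gamma$. For $s\in\Gamma$, let
$$(R_sf)(g,\gamma)=f(g,\gamma s).$$
The operator $R_s$ commutes with $S$ and $T$, so it maps closed forms to closed forms.

### 5.1. The subshift $X_Y$

For each symbol $c\in\mathcal A$ we take two forms $u_c$ and $v_c$. We consider the following finite list of functions, denoted by $(P_j)_{j\in J}$:

| | Function | Range |
|---|---|---|
| (a) | $\xi\cup u_c$ | $c\in\mathcal A$ |
| (b) | $u_c\cup\eta-\xi\cup v_c$ | $c\in\mathcal A$ |
| (c) | $\sum_{c\in\mathcal A}(u_c\cup\eta)-\xi\cup\eta$ | one function |
| (d) | $u_c\cup R_sv_e$ | $(c,s,e)\in\mathcal F$ |

For each $j\in J$ we take one more form $w_j$.

**Definition 5.1.** The set $X_Y$ consists of the families $x=\bigl((u_c)_c,(v_c)_c,(w_j)_j\bigr)$ such that
$$\delta u_c=\delta v_c=0\quad(c\in\mathcal A),\qquad \delta w_j=P_j\quad(j\in J).$$

Such a family is a configuration on the alphabet $\mathbb F_p^{\,4|\mathcal A|+2|J|}$. The equations at a point $g\in H$ only involve the values on $g\cdot(\{1,\alpha,\beta\}\times\Sigma)$. Hence $X_Y$ is an SFT, whose rules can be computed from those of $Y$.

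### 5.2. Strong irreducibility

**Proposition 5.2.** *The SFT $X_Y$ is nonempty, and it is strongly irreducible with window $W=\{1,\alpha,\beta\}\times\Sigma$.*

**Idea of the proof:** *once one configuration is fixed, all the others are obtained from it by a local formula in unconstrained parameters. To glue two configurations, we glue their parameters.*

*Proof.*

- **Nonemptiness.** We take $u_c=v_c=0$ for all $c$, and find the $w_j$ by Lemma 3.2.

- **A local parametrisation.** Fix $x=((u_c),(v_c),(w_j))\in X_Y$. Let $\theta=((f_c),(h_c),(k_j))$ be any family of functions on $H$. Let $P_j^\theta$ be the function obtained from $P_j$ by replacing each $u_c$ with $u_c+df_c$ and each $v_c$ with $v_c+dh_c$.

  Each $P_j$ is a linear combination of products $u\cup v$ of closed forms. In $P_j^\theta$ such a product becomes $(u+df)\cup(v+dh)$, where $(u,f)$ and $(v,h)$ are among
$$(\xi,0),\quad(\eta,0),\quad(u_c,f_c),\quad(v_c,h_c),\quad(R_sv_c,R_sh_c).$$
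  Let $Q_j^\theta$ be the same linear combination of the forms $Q(u,f;v,h)$. By Lemma 3.3,
$$P_j^\theta=P_j+\delta Q_j^\theta. \tag{1}$$
  Therefore the configuration
$$\Phi(\theta)=\bigl((u_c+df_c)_c,\ (v_c+dh_c)_c,\ (w_j+Q_j^\theta+dk_j)_j\bigr)$$
  belongs to $X_Y$. We have $\Phi(0)=x$. The formulas for $d$ and $Q$ show that, $x$ being fixed, the value of $\Phi(\theta)$ at a point $g$ depends only on the restriction of $\theta$ to $gW$.

- **The map $\Phi$ is onto $X_Y$.** Let $\tilde x=((\tilde u_c),(\tilde v_c),(\tilde w_j))\in X_Y$. By Lemma 3.2 we can choose $f_c$ and $h_c$ such that $\tilde u_c=u_c+df_c$ and $\tilde v_c=v_c+dh_c$. This determines $P_j^\theta$ and $Q_j^\theta$, which do not involve the $k_j$. We have $\delta\tilde w_j=P_j^\theta$ and $\delta w_j=P_j$. By (1), the form $\tilde w_j-w_j-Q_j^\theta$ is closed, so it equals $dk_j$ for some $k_j$. Then $\Phi(\theta)=\tilde x$.

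- **Gluing.** Let $\tilde x=\Phi(\theta)$ and $EW\cap FW=\varnothing$. Let $\theta^*$ be equal to $\theta$ on $FW$ and to zero elsewhere. Then $\Phi(\theta^*)\in X_Y$ agrees with $\tilde x$ on $F$. Since $\theta^*$ vanishes on $EW$, it also agrees with $\Phi(0)=x$ on $E$. ∎

### 5.3. Comparing the periodic configurations of $X_Y$ and $Y$

**Proposition 5.3.** *Let $\Gamma_0$ be a subgroup of $\Gamma$. The following are equivalent:*

1. *$Y$ has a configuration fixed by $\Gamma_0$;*
2. *$X_Y$ has a configuration fixed by $G\times\Gamma_0$;*
3. *$X_Y$ has a configuration fixed by $\langle\alpha^m,\beta^m\rangle\times\Gamma_0$, for some $m\geq1$ prime to $p$.*

*Proof.*

- $(1\Rightarrow2)$. Let $y\in Y$ be fixed by $\Gamma_0$. Let $\chi_c(g,\gamma)$ be $1$ if $y(\gamma)=c$, and $0$ otherwise. We set
$$u_c=(\chi_c,0),\qquad v_c=(0,\chi_c),\qquad w_j=0.$$
  Since $S\chi_c=T\chi_c=\chi_c$, these forms are closed. The functions (a), (b), (c) and (d) are respectively
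$$0,\qquad \chi_c-\chi_c,\qquad \sum_c\chi_c-1,\qquad \chi_c\cdot R_s\chi_e.$$
  They all vanish, the last one because $y\in Y$. We thus obtain a configuration of $X_Y$ fixed by $G\times\Gamma_0$.

- $(2\Rightarrow3)$. We take $m=1$.

- $(3\Rightarrow1)$. Let $x$ be such a configuration. For each $\gamma\in\Gamma$, all its forms are $m$-periodic on the grid $\langle\alpha,\beta\rangle\times\{\gamma\}$. We write $\langle\cdot\rangle_\gamma$ for the mean on this grid, and set
$$t_c(\gamma)=\langle u_c'\rangle_\gamma .$$
  Since $P_j=\delta w_j$, Lemma 3.4 gives $\langle P_j\rangle_\gamma=0$ for all $j$ and $\gamma$. We compute these means with the second point of the same lemma. From (a), (b) and (c) we obtain
$$\langle u_c''\rangle_\gamma=0,\qquad \langle v_c''\rangle_\gamma=t_c(\gamma),\qquad \sum_c t_c(\gamma)=1.$$
  Then (d) gives, for every $(c,s,e)\in\mathcal F$,
$$0=\langle u_c'\rangle_\gamma\langle v_e''\rangle_{\gamma s}-\langle u_c''\rangle_\gamma\langle v_e'\rangle_{\gamma s}=t_c(\gamma)\,t_e(\gamma s). \tag{2}$$
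  We order $\mathcal A$, and let $y(\gamma)$ be the least $c$ such that $t_c(\gamma)\neq0$. It exists because these numbers sum to $1$. As $\mathbb F_p$ is a field, (2) shows that $y$ contains no forbidden pair, so $y\in Y$. Each $t_c$ is fixed by $\Gamma_0$, hence so is $y$. ∎

*Proof of Theorem 2.* By Fact 2.4 we may assume that $Y$ is given by pairs. We take $\alpha,\beta$ as in Fact 2.5. By Proposition 5.2, $X_Y$ is nonempty and strongly irreducible.

If $Y$ has a periodic configuration, then so does $X_Y$, by the implication $1\Rightarrow2$. Conversely, a periodic configuration of $X_Y$ is fixed by $G_0\times\Gamma_0$, for some normal subgroups $G_0$ and $\Gamma_0$ of finite index. By Fact 2.5, $G_0$ contains $\alpha^m$ and $\beta^m$ with $m$ prime to $p$. The implication $3\Rightarrow1$ gives a periodic configuration of $Y$. ∎

### 5.4. Undecidability

We use the following known result.

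**Theorem 5.4** (Gurevich and Koryakov [5]). *It is undecidable whether a given finite set of Wang tiles admits a doubly periodic tiling of the plane.*

*Proof of Corollary 3.* Let $Y$ be the SFT of the tilings by a given set of Wang tiles. We compute $X_Y$ with $G=B$, $\Gamma=\mathbb Z^2$ and $p=2$. It is strongly irreducible with the window $\{1,\alpha,\beta\}\times\{(0,0),(1,0),(0,1)\}$, which does not depend on the tiles. It has a periodic configuration if and only if $Y$ does, and we conclude by Theorem 5.4. ∎

*Proof of Corollary 4.* Let $Y$ be as above.

- **Making the periods odd.** We define a new set of Wang tiles, with SFT $Y'$. Each row and each column is marked as active or idle, and no two consecutive rows or columns are idle. A cell whose row and column are both active carries a tile of $Y$. A cell in an active row and an idle column copies its left colour to its right side. A cell in an idle row and an active column copies its bottom colour to its top side. The other cells are blank.

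  Deleting the idle rows and columns of a periodic configuration of $Y'$ gives a periodic configuration of $Y$. Conversely, a periodic configuration of $Y$ is fixed by $N\mathbb Z^2$ for some even $N$. Inserting one idle row and one idle column per period gives a configuration of $Y'$ fixed by $(N+1)\mathbb Z^2$.

- **The reduction.** We compute $X_{Y'}$ with $G=\Gamma=\mathbb Z^2$ and $p=2$. It is strongly irreducible with a fixed window.

  If $Y$ has a periodic configuration, Proposition 5.3 gives a configuration of $X_{Y'}$ fixed by $\mathbb Z^2\times(N+1)\mathbb Z^2$. The cardinality of its orbit divides $(N+1)^2$, so it is odd.

  Conversely, a configuration whose orbit has odd cardinality $m$ is fixed by $m\mathbb Z^4$. By Proposition 5.3, $Y'$ then has a periodic configuration, and so does $Y$. We conclude by Theorem 5.4. ∎

## 6. Conclusions and perspectives

The existence hypothesis in the theorem of Ceccherini-Silberstein and Coornaert cannot be removed for amenable groups, even finitely presented metabelian ones. Over $B\times\mathbb Z^2$, it cannot be checked by an algorithm either.

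Our method needs a copy of $\mathbb Z^2$ whose image in every finite quotient has order prime to $p$. There is no such copy in $\mathbb Z^d$. In fact, when $G=\mathbb Z^2$, the SFT $X_Y$ always has a periodic configuration. We may take $u_c=v_c=0$, use the $p$-periodic form $w(i,j,\gamma)=(0,-i)$ for the function (c), and set the other $w_j$ to zero.

Hochman's problem over $\mathbb Z^3$ therefore remains open, as does its analogue over polycyclic groups. We also do not know whether a single divisible direction is enough: does every nonempty strongly irreducible SFT over $\mathbb Z[1/2]\rtimes\mathbb Z$ contain a periodic configuration?
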